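\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}
{\Large{\bf The walls of a periodic box-ball state}}
\vspace{1mm}\\
{\Large{\bf and the ultradiscrete Riemann theta function}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}
\begin{quotation}
{\small
{\sc Abstract.}
We give a short proof of the theta function formula of Kuniba and Sakamoto
for the periodic box-ball system. The ends of the blocks of balls are the
slopes of two convex sequences. An elementary recursion for these slopes
yields both the initial state and all the time evolutions.}
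\end{quotation}

\section{Introduction}\label{sec:intro}

The periodic box-ball system \cite{KTT,YYT} is a cellular automaton on a ring
of $L$ boxes, with one time evolution $T_l$ for each $l\ge1$.
Kuniba, Takagi and Takenouchi \cite{KTT} attached action-angle variables to
its states by means of the Kerov-Kirillov-Reshetikhin (KKR) bijection
\cite{KR}. Kuniba and Sakamoto \cite[Theorem 3.3]{KS1} then expressed a state
with distinct soliton amplitudes, and all its time evolutions, as a second
difference of the ultradiscrete Riemann theta function
\begin{equation}\label{eq:theta}
\Theta({\bf z})=-\min_{{\bf n}\in\Z^g}
\{{}^t{\bf n}A{\bf n}/2+{}^t{\bf n}{\bf z}\}.
\end{equation}
The symmetric matrix $A$ is given in (\ref{eq:A}).
Translating ${\bf n}$ shows that
\begin{equation}\label{eq:qp}
\Theta({\bf z}+A{\bf m})=\Theta({\bf z})+{}^t{\bf m}({\bf z}+A{\bf m}/2)
\qquad({\bf m}\in\Z^g).
\end{equation}

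The proof in \cite{KS1} passes to infinitely many copies of the state, and has
three inputs. One is a piecewise linear formula for the KKR bijection, proved
later in \cite{KSY}. The other two, a concatenation lemma and the
linearization of $T_l$, come from \cite{KTT}.
A second route is the $10$-elimination of Mada, Idzumi and Tokihiro
\cite{MIT1,MIT2}. They showed that erasing all adjacent ball-hole pairs
lowers every amplitude by one in the soliton solution of the ultradiscrete KdV
equation, and reached the periodic system by a limit.
Kirillov and Sakamoto \cite{KiS} identified the elimination data with the KKR
data. Kakei, Nimmo, Tsujimoto and Willox \cite{KNTW} used elimination to
linearize the time evolutions on the half line.
Nakata \cite{N} proved by discrete convex analysis that functions of the type
(\ref{eq:theta}) solve the ultradiscrete KdV equation.

In this paper we prove the theorem directly on the ring, with no soliton
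equation, no crystal theory and no limit. None of the results above is used.
We minimize in (\ref{eq:theta}) with $n_1+\cdots+n_g$ fixed, and call the
successive differences of the minima {\em walls}. Adding a box to every row of
the partition moves the $j$th wall by $j$. Adding an empty row creates a
double wall in each period. These two rules determine the walls, and it takes
only a few lines to check that the time evolution and the KKR algorithm
respect them.

The induction is $10$-elimination read backwards, so its idea belongs to
\cite{MIT1,MIT2}, and the empty rows are the $0$-solitons of \cite{YYT}.
Describing a state by its blocks goes back to the Toda picture of \cite{NTT}.
On the infinite lattice, the break points of the tau function are related to
the ends of the blocks through a Legendre transform in \cite[Section 4]{IMSS}.
Our contribution is to run the induction on the slopes of the periodic theta
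function itself. Since walls may coincide, the local patterns that arise in
eliminating pairs from a word need not be distinguished.

Section \ref{sec:pbbs} fixes the definitions. Section \ref{sec:main} contains
the whole proof and ends with theorem \ref{th:main}.
Section \ref{sec:discussion} recovers the piecewise linear formula for the KKR
bijection as a consequence. We do not assume that the amplitudes are distinct.

\section{Periodic box-ball system and scattering data}\label{sec:pbbs}

A {\em state} is an $L$-periodic function $x:\Z\to\{0,1\}$ with $M\le L/2$
balls (values $1$) in a period. Our $0$ and $1$ are the letters $1$ and $2$ of
\cite{KS1}. Put $[u]_l=\min(l,\max(0,u))$. An {\em $l$-carrier} of $x$ is a
function $c:\Z\to\{0,\dots,l\}$, its load, such that
\begin{equation*}
c(k)=[\,c(k-1)+2x(k)-1\,]_l\qquad(k\in\Z).
\end{equation*}
Its {\em output} $x(k)+c(k-1)-c(k)$ differs from $x(k)$ exactly where the load
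changes. This is the combinatorial $R$ of \cite{KS1}, with $c$ standing for
$(l-c,c)\in B_l$. The state $T_l(x)$ is the output of an $L$-periodic
$l$-carrier. In particular $T_1(x)(k)=x(k-1)$.

This agrees with the definition in \cite{KS1}, where $c(0)$ is the load that
an empty carrier has after one period. Indeed, a period acts on the load by a
map $c\mapsto\min(\beta,\max(\alpha,c+2M-L))$ with $0\le\alpha\le\beta$, which
sends both $0$ and $\alpha$ to $\alpha$. So that carrier is periodic.
Moreover the difference of two carriers moves monotonically towards zero.
For two periodic carriers it is therefore constant, and their outputs agree.

A {\em rigged partition} $\rho$ consists of a size $L\ge0$ and $g$ unordered
rows $(i_a,J_a)$, with lengths $i_a\in\Z_{\ge0}$ and riggings $J_a\in\Z$.
Note that empty rows are allowed. The vacancy numbers $p_a$ and the matrix $A$
are
\begin{equation}\label{eq:A}
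p_a=L-2\sum_{b=1}^g\min(i_a,i_b),\qquad
A_{a,b}=\delta_{a,b}\,p_a+2\min(i_a,i_b).
\end{equation}
We write ${\bf J}=(J_a)$, ${\bf p}=(p_a)$, $\one=(1,\dots,1)$,
${\bf h}_l=(\min(i_a,l))$ and ${\bf h}_\infty=(i_a)$. Then $A\one=L\one$, and
${\bf h}_1=\one$ if no row is empty. By $\rho+{\bf v}$ we mean $\rho$ with
${\bf J}$ replaced by ${\bf J}+{\bf v}$.

Call $\rho$ {\em bounded} if $0\le J_a\le p_a$ for all $a$, and call a row
{\em singular} if $J_a=p_a$. A {\em rigged configuration} is a bounded $\rho$
without empty rows. A word $y(1)\cdots y(L)$ is {\em highest} if each prefix
has at least as many $0$'s as $1$'s. The KKR bijection $\phi$
(\cite{KR}, \cite[Appendix A]{KTT}) maps the highest words of length $L$ onto
the rigged configurations of size $L$. Its inverse is defined by the following
step.
\begin{itemize}
\item If no row is singular, put $y(L)=0$ and lower the size to $L-1$.
\item Otherwise put $y(L)=1$, lower the size to $L-1$, remove a box from a
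shortest singular row, and reset the rigging of that row so that it is singular
again. Discard the row if it has become empty.
\end{itemize}
The result is a rigged configuration of size $L-1$, which determines the
remaining letters in the same way.

Any state is of the form $x=T_1^d(x_+)$ with $x_+(1)\cdots x_+(L)$ highest.
Let $\phi(x_+)$ have row lengths $\mu=(i_1,\dots,i_g)$ and riggings ${\bf J}$.
When the $i_a$ are distinct, the action-angle variable of \cite{KTT,KS1} is
\begin{equation*}
\Phi(x)=(\mu,\ {\bf J}+d\,{\bf h}_1 \bmod A\Z^g).
\end{equation*}
Our arguments apply to every choice of $(d,x_+)$.

\section{Walls and the theta function formula}\label{sec:main}

Call $\rho$ {\em admissible} if $g\ge1$, all $p_a\ge0$, and the rows with
$p_a=0$ have equal riggings. Only longest rows can have $p_a=0$. So the last
condition is void for distinct lengths, and admissibility survives the addition
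of $\pm\one$, $\pm{\bf h}_l$ or $A{\bf m}$. A bounded $\rho$ with $g\ge1$ is
admissible. For admissible $\rho$ with $L>0$ we shall study
\begin{equation}\label{eq:x}
\begin{split}
x_\rho(k)&=\tau_0(k)-\tau_0(k-1)-\tau_1(k)+\tau_1(k-1),\\
\tau_r(k)&=\Theta\bigl({\bf J}-\tfrac{\bf p}{2}-k\one+r{\bf h}_\infty\bigr)
\qquad(r=0,1).
\end{split}
\end{equation}
That these minima exist will follow from lemma \ref{lem:walls}.

We use two operations on rigged partitions.
\begin{itemize}
\item {\em Insertion of $t$} adds the empty row $(0,t)$.
\item {\em Stretching}, written $S$, adds a box to every row and raises the
size by $2g$.
\end{itemize}
Neither changes the rigging or the vacancy number of an existing row, and an
empty row has vacancy number $L$. A {\em seed} is an admissible $\rho$ whose
rows are all empty and for which $g=1$ or $L=0$. Its rows all equal the same
$(0,t)$.

Every admissible $\rho$ is built from a seed by stretchings and by insertions
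made at size $L>0$. For if $\rho$ has no empty row, it is a stretching. If it
has an empty row and is not a seed, then $g\ge2$ and $L>0$, and we may delete
that row. Unless stated otherwise, our inductions follow this construction.

We need one standard fact about convex sequences (cf.\ \cite{Mu}).
Call an integer sequence $(u_j)_{j\in\Z}$ {\em proper} if it is nondecreasing
and unbounded in both directions. It is determined by its
{\em counting function} $\nu(k)=\max\{j\mid u_j<k\}$, since $u_j=k$ if and only
if $\nu(k)<j\le\nu(k+1)$. If the slopes $F(N)-F(N-1)$ of $F:\Z\to\Z$ are
proper, we denote their counting function by $\nu_F$ and put
$F^*(k)=\max_N\{kN-F(N)\}$.

\begin{lemma}\label{lem:convex}
Let $F$ and $G$ have proper slopes. Then $F^*(k)-F^*(k-1)=\nu_F(k)$.
The convolution $H(N)=\min_{n}\{F(N-n)+G(n)\}$ exists and has proper slopes,
and $\nu_H=\nu_F+\nu_G$.
\end{lemma}

\begin{proof}
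The maximum defining $F^*(k)$ is attained for $\nu_F(k)\le N\le\nu_F(k+1)$.
So $N=\nu_F(k)$ serves for both $k-1$ and $k$, which gives the first claim.
Every $N$ between $(\nu_F+\nu_G)(k)$ and $(\nu_F+\nu_G)(k+1)$ is the sum of a
maximizer for $F^*(k)$ and one for $G^*(k)$. Hence $H(N)=kN-F^*(k)-G^*(k)$ on
this closed interval, and the second claim follows.
\end{proof}

For $r=0,1$ and $N\in\Z$ set
\begin{align}
f_r({\bf n})&=\sum_a\Bigl((J_a+ri_a)n_a+p_a\frac{n_a(n_a-1)}2\Bigr)
+\sum_{a,b}\min(i_a,i_b)\,n_an_b,\label{eq:f}\\
\sigma_r(N)&=\min\{f_r({\bf n})\mid{\bf n}\in\Z^g,\ n_1+\cdots+n_g=N\}.
\nonumber
\end{align}
By (\ref{eq:theta}) and (\ref{eq:A}) we have $\tau_r=\sigma_r^*$.
The {\em walls} $(w_j)_{j\in\Z}$ of $\rho$ are the slopes of $\sigma_0$ and
$\sigma_1$, taken alternately:
\begin{equation*}
w_{2N-1+r}=\sigma_r(N)-\sigma_r(N-1).
\end{equation*}

\begin{lemma}\label{lem:walls}
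Let $\rho$ be admissible. Then its walls exist. If $L>0$ they are proper, and
their counting function $\nu$ satisfies $x_\rho(k)=\nu(k)\bmod 2\in\{0,1\}$.
Moreover:
\begin{enumerate}
\item a seed has $w_{2N-1}=w_{2N}=t+(N-1)L$;
\item stretching replaces $w_j$ by $w_j+j$;
\item insertion of $t$ at size $L>0$ adds $2\lceil(k-t)/L\rceil$ to $\nu(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G(N)=tN+LN(N-1)/2$. A seed has $\sigma_r=G$, which is (1).
Stretching adds $rN+N^2$ to $\sigma_r(N)$, hence $2N-1+r$ to its $N$th slope.
This is (2), and it turns a nondecreasing sequence into a proper one.

Suppose that $L>0$ and $w$ is proper. Then
$\nu_{\sigma_0}=\lceil\nu/2\rceil$ and $\nu_{\sigma_1}=\lfloor\nu/2\rfloor$,
so lemma \ref{lem:convex} gives
$x_\rho=\nu_{\sigma_0}-\nu_{\sigma_1}=\nu\bmod2$.
Insertion replaces $\sigma_r$ by its convolution with $G$, and so adds
$\nu_G(k)=\lceil(k-t)/L\rceil$ to both $\nu_{\sigma_0}$ and $\nu_{\sigma_1}$.
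The new slopes are therefore the odd and the even terms of the proper sequence
with counting function $\nu+2\nu_G$. This proves (3) and completes the
induction.
\end{proof}

Thus the balls of $x_\rho$ fill the intervals $w_{2N-1}<k\le w_{2N}$.
Let $M=\sum_a i_a$, so that $2M\le L$. By (\ref{eq:qp}) with ${\bf m}=-\one$,
we have $\tau_r(k+L)-\tau_r(k)=gk-rM+\text{const}$. Hence $x_\rho$ is
$L$-periodic with $M$ balls in a period, and so it is a state.

\begin{proposition}\label{pr:time}
If $\rho$ is admissible, $L>0$ and $l\ge1$, then
$T_l(x_\rho)=x_{\rho+{\bf h}_l}$.
\end{proposition}

\begin{proof}
Let $w$ and $w'$ be the walls of $\rho$ and $\rho+{\bf h}_l$. We claim that for
every admissible $\rho$ and every $l\ge0$ there are $c_j\in\{0,\dots,l\}$ with
\begin{equation}\label{eq:cj}
c_{j+1}=[\,c_j-(-1)^j(w_{j+1}-w_j)\,]_l,\qquad
w'_j=w_j+|c_{j+1}-c_j|\qquad(j\in\Z).
\end{equation}

When $L>0$ the claim has a second form. On the run $w_j<k\le w_{j+1}$ we have
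$\nu(k)=j$ and $x_\rho(k)=j\bmod2$. So the first equation says that
$c_j=c(w_j)$ for an $l$-carrier $c$ of $x_\rho$. Its load changes at the first
$|c_{j+1}-c_j|$ boxes of the run and then stays constant. The second equation
says that the counting function $\nu'$ of $w'$ equals $j-1$ on these boxes and
$j$ on the rest of the run. The claim is therefore equivalent to the existence
of an $l$-carrier $c$ of $x_\rho$ with
\begin{equation}\label{eq:ck}
\nu'(k)=\nu(k)-|c(k)-c(k-1)|\qquad(k\in\Z).
\end{equation}

We prove the claim by induction, for all $l$ at once. If $l=0$ or $\rho$ is a
seed, then $w'=w$ and we take $c_j=0$.

An inserted row has component $0$ in ${\bf h}_l$. So insertion adds the same
even-valued function to $\nu$ and $\nu'$. It leaves $x_\rho$ unchanged, and
(\ref{eq:ck}) persists with the same $c$.

For stretching, let $l\ge1$ and note that
$S\rho+{\bf h}_l=S(\rho+{\bf h}_{l-1})+\one$. Adding $\one$ raises every wall
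by $1$. So we start from a solution of (\ref{eq:cj}) for $\rho$ and $l-1$, and
must replace $w_j$, $w'_j$, $l-1$ by $w_j+j$, $w'_j+j+1$, $l$.
To do so, {\em add $1$ to $c_j$ for every even $j$}. For odd $j$, both sides of
$c_{j+1}=\min(l-1,\,c_j+w_{j+1}-w_j)$ then grow by $1$. For even $j$, both
sides of $c_{j+1}=\max(0,\,c_j-w_{j+1}+w_j)$ are unchanged. In either case
$|c_{j+1}-c_j|$ grows by $1$, as required. This proves the claim.

Modulo $2$, (\ref{eq:ck}) says that $x_{\rho+{\bf h}_l}$ is the output of $c$.
Input and output both have $M$ balls in every period, so $c$ is $L$-periodic.
\end{proof}

For the KKR bijection we need only one period of walls. Attach to any $\rho$ a
sorted list $W(\rho)=(W_1,\dots,W_{2g})$ as follows. It is empty for $g=0$,
insertion of $t$ adds two copies of $t$ to it, and stretching replaces $W_j$ by
$W_j+j$. The rows of $\rho$ determine the operations up to the order of
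consecutive insertions. So $W(\rho)$ is well defined and does not depend on the
size.

\begin{lemma}\label{lem:list}
If $\rho$ is bounded and $g\ge1$, then $0\le W_j\le L$ and
$w_{j+2gm}=W_j+mL$ for $1\le j\le 2g$ and $m\in\Z$. In particular
\begin{equation}\label{eq:list}
x_\rho(k)=\sharp\{j\mid W_j<k\}\bmod 2\qquad(1\le k\le L).
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions hold for a seed and are preserved by stretching.
An inserted $t$ lies in $[0,L]$, so insertion preserves the bounds.
For $L>0$, the periodic extension $(W_j+mL)$ of a sorted list in $[0,L]$ has
counting function $\sum_j\lceil(k-W_j)/L\rceil$. Indeed, both functions equal
$\sharp\{j\mid W_j<k\}$ for $1\le k\le L$, and both gain $2g$ when $k$ gains
$L$. By lemma \ref{lem:walls} (3), insertion therefore preserves the second
assertion too. Equation (\ref{eq:list}) follows.
\end{proof}

\begin{proposition}\label{pr:kkr}
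If $\rho$ is a rigged configuration with $g\ge1$, then
$\phi^{-1}(\rho)=x_\rho(1)\cdots x_\rho(L)$.
\end{proposition}

\begin{proof}
Let $\rho$ be any bounded rigged partition that has singular rows, none of them
empty. Let $\rho^-$ be the result of the KKR step, where we keep the shortened
row even if it has become empty. We claim that
\begin{equation}\label{eq:step}
\text{$W(\rho)$ ends in $L$, and lowering this last entry to $L-1$ gives
$W(\rho^-)$.}
\end{equation}
We use induction on $g+\sum_a i_a$.

Suppose that $\rho$ has an empty row $(0,t)$. It is not singular, so
$t\le L-1$. Deleting it commutes with the KKR step, and putting it back adds
$t,t$ to both lists, before their last entries. So the claim follows by
induction.

Otherwise $\rho=S\eta$, where $\eta$ has size $L-2g$. If the row to be
shortened has length at least $2$, then $\rho^-=S(\eta^-)$, because stretching
preserves vacancy numbers. The claim for $\eta$ then gives the claim for
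$\rho$. If that row has length $1$, its rigging is $L-2g$, so $\eta$ arises
from some $\zeta$ by inserting $L-2g$. No entry of $W(\zeta)$ exceeds $L-2g$,
by lemma \ref{lem:list}. Hence $W(\rho)=(W(S\zeta),L-1,L)$. The rows of
$\rho^-$ are those of $S\zeta$ together with $(0,L-1)$, so
$W(\rho^-)=(W(S\zeta),L-1,L-1)$. This proves (\ref{eq:step}).

Now let $\rho$ be a rigged configuration, possibly with $g=0$, and let $y(k)$
be the right hand side of (\ref{eq:list}). We show
$\phi^{-1}(\rho)=y(1)\cdots y(L)$ by induction on $L$.
If no row is singular, the same rows are bounded at size $L-1$. Then all $2g$
entries of $W(\rho)$ are less than $L$, and $y(L)=0$.
Otherwise, by (\ref{eq:step}), exactly $2g-1$ entries are less than $L$, and
$y(L)=1$. Passing to $\rho^-$ changes no $y(k)$ with $k\le L-1$. Neither does
discarding an empty row, which removes two equal entries.
So $y$ obeys the recursion that defines $\phi^{-1}$.
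\end{proof}

The two propositions combine into the theorem of Kuniba and Sakamoto.

\begin{theorem}\label{th:main}
Let $x=T_1^d(x_+)$ be any state, where $x_+$ is highest and
$\phi(x_+)=(\mu,{\bf J})$. Let ${\bf I}$ be any vector congruent to
${\bf J}+d\,{\bf h}_1$ modulo $A\Z^g$. (For distinct amplitudes this means
$(\mu,{\bf I})=\Phi(x)$.) Then
\begin{equation}\label{eq:main}
\begin{split}
x(k)&=\Theta\bigl({\bf I}-\tfrac{\bf p}{2}-k{\bf h}_1\bigr)
-\Theta\bigl({\bf I}-\tfrac{\bf p}{2}-(k-1){\bf h}_1\bigr)\\
&\quad-\Theta\bigl({\bf I}-\tfrac{\bf p}{2}-k{\bf h}_1+{\bf h}_\infty\bigr)
+\Theta\bigl({\bf I}-\tfrac{\bf p}{2}-(k-1){\bf h}_1+{\bf h}_\infty\bigr).
\end{split}
\end{equation}
For all $l_1,\dots,l_s\ge1$ and $\gamma_1,\dots,\gamma_s\in\Z$, the state
$T_{l_1}^{\gamma_1}\cdots T_{l_s}^{\gamma_s}(x)$ is given by the same formula
with ${\bf I}+\gamma_1{\bf h}_{l_1}+\cdots+\gamma_s{\bf h}_{l_s}$ in place of
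${\bf I}$.
\end{theorem}

\begin{proof}
If $g=0$, there are no balls and $\Theta=0$. Let $g\ge1$ and $\rho=\phi(x_+)$.
Proposition \ref{pr:kkr} gives $x_+=x_\rho$. Adding $d\,{\bf h}_1=d\,\one$ to
the riggings replaces $k$ by $k-d$ in (\ref{eq:x}). Adding $A{\bf m}$ changes
$\tau_r(k)$ by an affine function of $(k,r)$, by (\ref{eq:qp}), and this
cancels in (\ref{eq:x}). Thus (\ref{eq:main}) holds.

By proposition \ref{pr:time}, $T_l$ acts on states of this form by adding
${\bf h}_l$ to ${\bf I}$. In particular $T_l$ maps the finite set of all states
onto itself. So it is invertible, and $T_l^{-1}$ subtracts ${\bf h}_l$.
\end{proof}

\begin{example}
Take $L=14$ and the rows $(3,1),(2,4),(1,0)$, as in \cite[Example 2.3]{KS1}.
Starting from the seed $(0,1)$ of size $2$, the list $W$ develops as
\begin{align*}
(1,1)&\xrightarrow{\ S\ }(2,3)\xrightarrow{\text{insert }4}(2,3,4,4)
\xrightarrow{\ S\ }(3,5,7,8)\\
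&\xrightarrow{\text{insert }0}(0,0,3,5,7,8)
\xrightarrow{\ S\ }(1,2,6,9,12,14).
\end{align*}
The balls fill $(1,2]$, $(6,9]$ and $(12,14]$, so $x_+=01000011100011$.
For $l=2$, (\ref{eq:cj}) holds with $(c_1,\dots,c_7)=(1,2,0,2,0,2,1)$.
The walls move to $(2,4,8,11,14,15)$, and $T_2(x_+)=10110000111000$.
\end{example}

\section{Discussion}\label{sec:discussion}

The piecewise linear formula for the KKR bijection
\cite[Proposition 3.1]{KS1}, from which the original proof starts, is now a
corollary. Let $\rho$ be a rigged configuration and $1\le k\le L$.
By (\ref{eq:list}), enlarging the size does not change $x_\rho(k)$.
For a large size all $p_a$ are large. Since the last sum in (\ref{eq:f}) is
nonnegative, the maxima defining $\tau_r(k)$ and $\tau_r(k-1)$ are then
attained on $\{0,1\}^g$, where the terms containing $p_a$ vanish.
So the $k$th letter of $\phi^{-1}(\rho)$ is the second difference in
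(\ref{eq:x}) of
\begin{equation*}
-\min_{{\bf n}\in\{0,1\}^g}\Bigl\{\sum_a(J_a+ri_a-k)n_a
+\sum_{a,b}\min(i_a,i_b)\,n_an_b\Bigr\}.
\end{equation*}

Repeated amplitudes were treated in \cite{KS2} by theta functions with rational
characteristics, with one variable for each distinct amplitude. Here each
soliton has its own variable, and (\ref{eq:main}) keeps its form. The matrix
$A$ is then singular if several $p_a$ vanish, but lemma \ref{lem:walls} shows
that the minima in (\ref{eq:main}) still exist.

Finally, \cite{KTT} also proves that $\Phi(x)$ is independent of the choice of
$(d,x_+)$. We have neither used nor reproved this, since theorem \ref{th:main}
holds for every choice. The only result quoted in the proof is that the KKR
algorithm defines the bijection $\phi$, which is needed to state the theorem.

\end{document}
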